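\documentclass[onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gs}{g^{\rm sm}}
\newcommand{\gr}{g^{\rm ro}}

\begin{document}

\title{What Networks Do Frustrated Surfers Build?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clauset and Moore proposed that networks become navigable because surfers who abandon a slow search relink their home page to the place where they stopped. Their simulations suggested power-law link lengths, a routing time of $O(\log^2 n)$, and a rewiring time of $n^{0.77}$ rounds per node. We give a rigorous asymptotic solution of the master equation of this process on the ring. The equation treats links as independent, and it is exact in the limit of many bookmarks per page. From every symmetric initial distribution, the density of link lengths tends to $\frac32\sqrt{\ln\ell}\,/(\ell\ln^{3/2}n)$ and the routing time to $\frac{32}{3\pi^2}\ln^2 n$. The network therefore becomes navigable, but its links do not follow a pure power law, and it is slower than Kleinberg's network by a factor of $4/3$. The logarithmic correction reproduces the four published exponents to about $0.02$ with no free parameter. We also prove that the rewiring time is $n/\mathrm{polylog}\,n$ rounds per node.
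\end{abstract}
\maketitle

\section{Introduction}

People can pass a message to a distant stranger in a few steps, although each of them knows only a tiny part of the social network~\cite{milgram}. Kleinberg~\cite{kleinberg} found a structural explanation for this {\em navigability}. Give each node of a $d$-dimensional lattice one long link, which reaches a given node at distance $\ell$ with probability proportional to $\ell^{-\alpha}$. Greedy routing then takes $O(\log^2n)$ steps when $\alpha=d$, and polynomially many steps at every other fixed exponent. This raises the question of what could tune a real network so precisely~\cite{icm}.

Clauset and Moore~\cite{cm} suggested that frustration does the tuning. A surfer leaves her home page for a random destination, with a random amount of patience. If it runs out, she points her home page's link at the page she has reached. In simulations on the ring they found a routing time growing as $\log^2n$. The link lengths were fitted by power laws with exponents between $0.78$ and $0.88$, and the number of rounds per node needed to get there was fitted by $n^{0.77}$. To our knowledge none of these findings has been derived. Chaintreau, Fraigniaud and Lebhar~\cite{cfl} record even the form of the stationary distribution as open.

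In this paper we solve the master equation of the process. We keep the undirected ring, the two-sided greedy routing, the uniform demand and the uniform threshold of~\cite{cm}. The one simplification is that the links met on a journey are independent.

Our main result is that every symmetric initial distribution is driven to the same asymptotic profile, which is Kleinberg's law $1/\ell$ multiplied by $\sqrt{\ln\ell}$. We obtain the routing time with its leading constant, and the rewiring time up to logarithmic factors. For the original process, with all its correlations, we prove a lower bound on the rewiring time. We do not prove an upper bound on its routing time.

The closest earlier analysis concerns a different rule, destination sampling. Sandberg and Clarke~\cite{sandberg} proved an $O(\log^2n)$ bound for its fixed points on the directed ring, under the same independence assumption. The move-and-forget process of~\cite{cfl} has independent links by construction and routes in $O(\log^{2+\epsilon}n)$ steps, but it uses a prescribed forgetting rate and no feedback from searches. Growth models, in which the number of links per node is not fixed, can route faster~\cite{growth}. Master equations for routing in Kleinberg's static model were studied in~\cite{static}. For links with a translation-invariant law, drawn independently at the nodes of a ring, the order $\log^2n$ cannot be improved~\cite{dw}.

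\section{The Rewiring Process and Results}

Take a ring of $n=2N+1$ nodes, and write $|z|$ for the distance from $0$ to $z$. Each node is joined to its two neighbors and owns one directed long link. A greedy journey $x_0,x_1,\dots,x_T$ always moves to the out-neighbor nearest the destination, with ties broken at random.

In one round we pick a uniform source $x_0$, a uniform destination $y\ne x_0$, and a threshold $i$ uniform on $\{1,\dots,\ell\}$, where $\ell=|y-x_0|$. If $T\ge i$, the link of $x_0$ is moved to $x_i$. Since $T\le\ell$, each of $x_1,\dots,x_T$ becomes the new endpoint with probability exactly $1/\ell$. We write $\tau$ for the number of rounds per node, and put $t=\tau/(n-1)$.

Let $f(z)$ be the probability that a link has offset $z$. If the offsets are independent, links of offset $z$ are created at rate
\[
r(z)=\sum_{y\neq0}\frac1{|y|}\Pr{}_{\!f}\big[z\in\{x_1,\dots,x_T\}\text{ on the journey from $0$ to $y$}\big].
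\]
The master equation is
\begin{equation}\label{master}
\frac{df}{dt}=r-Zf,\qquad Z=\sum_z r(z).
\end{equation}
The initial law $f_0$ may be any distribution with $f_0(z)=f_0(-z)$, and this symmetry is preserved. All the initial conditions of~\cite{cm} are of this kind, including the network of self-loops.

Equation~\eqref{master} is the exact limit of a decentralized process. Let each page hold $M$ bookmarks, initially drawn independently from $f_0$. A visitor is shown one of them at random, and a frustrated surfer overwrites a random one of her own. Count $\tau$ in rounds per bookmark. The case $M=1$ is the process of~\cite{cm}. For fixed $n$, the pages' empirical offset distributions form a Markov chain with $O(M)$ jumps of size $O(1/M)$ per unit time, and with a polynomial drift that does not depend on $M$. By Kurtz's theorem~\cite{kurtz}, as $M\to\infty$ such a chain converges in probability, uniformly on bounded time intervals, to the solution of its drift equation. That solution is unique and hence translation invariant. Since a greedy journey never revisits a page, it is the solution of~\eqref{master}.

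Let $T(\ell)$ be the expected routing time over distance $\ell$ when each node has one link, drawn independently from $f$.

\begin{theorem}\label{main}
Fix $\eta>0$ and $q>1$, and let $f$ solve~\eqref{master}. As $n\to\infty$, uniformly over all symmetric $f_0$, all $\tau\ge n/\ln n$, and all $\ell\le N$ with $\ln\ell\ge(\ln n)^\eta$,
\begin{align}
T(\ell)&=(1+o(1))\,\frac{32}{3\pi^2}\,\ln^{3/2}n\,\sqrt{\ln\ell},\label{resT}\\
\sum_{\ell\le|z|<q\ell}f(z)&=(1+o(1))\,\frac32\,\frac{\sqrt{\ln\ell}}{\ln^{3/2}n}\,\ln q\qquad(q\ell\le N),\label{resf}\\
Z&=(1+o(1))\,\frac{128}{9\pi^2}\,\ln^3n.\label{resZ}
\end{align}
The mean and the maximum of $T(\ell)$ over $1\le \ell\le N$ are both $(\frac{32}{3\pi^2}+o(1))\ln^2n$.
\end{theorem}

In particular these formulas hold for every symmetric stationary solution. The next theorem shows that the number of rounds in Theorem~\ref{main} can be reduced by at most a polylogarithmic factor. Throughout, $c$ and $C$ denote positive absolute constants whose values may change.

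\begin{theorem}\label{time}
Start from self-loops.

(a) For the solution of~\eqref{master} and $1\le\tau\le cn/\ln^4n$, the mean routing time lies between $c\sqrt{n/\tau}$ and $C\sqrt{n/\tau}\,\ln n$.

(b) For the original process with $M=1$ and any $\tau\ge1$, the expected routing time over the distance $\ell=\lfloor c\sqrt{n/(\tau\ln n)}\rfloor$ is at least $\ell/2$.
\end{theorem}

Thus a mean routing time of $O(\log^2n)$ takes $\Omega(n/\log^4n)$ rounds per node under~\eqref{master}. In the original process, an expected routing time of $O(\log^2n)$ between all pairs takes $\Omega(n/\log^5n)$ rounds per node.

The square root has a simple heuristic explanation. Let $s=\ln\ell$, and let $p(s)$ be the fraction of links per unit of $s$. The factor $1/\ell$ from the threshold gives every scale of journey the same weight. Most nodes on a journey lie relatively close to its destination, so links of scale $s$ are made at a rate proportional to $T$. Hence $p\propto T$. Crossing one scale takes time $dT/ds\propto1/p$, and so $T\propto\sqrt s$. A proof must also deal with irregular distributions, for which an overshooting surfer could leap over whole scales. It must then show that the dynamics approaches this profile.

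\section{Solving the Master Equation}

We first show that no scale is very slow to cross and that scales are rarely skipped. These facts give upper and lower bounds on the routing time that improve each other, which locates the power of $s$ near $1/2$. A coupling then reduces~\eqref{master} to an integral equation, whose limit we identify by a maximum principle.

Put
\[
L=\ln N,\qquad \Lambda=\ln L,\qquad R=\Lambda^4,\qquad \varepsilon=L^{-10}.
\]
We assume that $n$ is large. All error terms are uniform in $f_0$ and over the stated ranges.

\subsection{Rescaling}

At each step the surfer receives an {\em offer} $\delta\in\{0,\dots,n-1\}$. This is the offset of the current link, measured in the direction of the destination. By symmetry the offers are independent with law $f$. Her distance to the destination changes from $\ell\ge1$ to
\[
\Phi_\delta(\ell)=\min(\ell-1,|\ell-\delta|),
\]
and we set $\Phi_\delta(0)=0$. This map is $1$-Lipschitz, so the distances of two surfers who receive the same offers never move apart.

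To remove the loss term from~\eqref{master}, define
\[
W=\exp\int_0^tZ\,dt',\qquad u^2=2\int_0^tW^2dt',\qquad m=\frac Wu,
\]
\[
g=mf,\qquad \rho=\frac rm,\qquad h(\ell)=\frac{T(\ell)}m .
\]
We use $u$ as the clock, and write $\av X=u^{-1}\int_0^uX_v\,dv$ for the average of a quantity over the past. Since $d(Wf)/dt=Wr$ and $du/dt=W^2/u$, we have $d(ug)/du=\rho$. Therefore
\begin{equation}\label{avg}
g=\frac{f_0}u+\av\rho,\qquad m=\sum_zg(z)=\frac1u+2\sum_{y=1}^N\frac{\av{h(y)}}y .
\end{equation}
By symmetry, for $I\subset[1,N]$,
\begin{equation}\label{rho}
\rho(I)=\sum_{y=1}^N\frac1{my}\,\E\,\#\{1\le i\le T:\ |x_i|\in I\},
\end{equation}
where the journey runs from $0$ to $y$.

We say that each step of a journey has {\em duration} $1/m$. Then $h(\ell)$ is the expected duration of the journey, and offers $\delta$ arrive at rate $g(\delta)$ per unit of duration.

\subsection{No scale is very slow}

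\begin{lemma}\label{speed}
For all $u>0$ and $1\le\ell\le N$, we have $V(\ell):=m+\sum_{1\le\delta\le\ell}\delta g(\delta)\ge c\ell$.
\end{lemma}

\begin{proof}
We show that
\begin{equation}\label{dV}
\frac{d(uV)}{du}=\frac Zm+\sum_{1\le\delta\le\ell}\delta\rho(\delta)\ge\frac{c\ell^2}V .
\end{equation}
This gives $d(uV)^2/du\ge2cu\ell^2$, and integration proves the lemma. For $\ell<100$, \eqref{dV} follows from $Z/m\ge1/V$.

Otherwise put $k=\lfloor\ell/10\rfloor$, and run the journeys from $0$ to all $y\in[4k,5k]$ with the same offers. Let $x_*$ be the first position that is at least $k$. Until that point, every offer in $[2,6k]$ is accepted. A larger offer is either declined or leads beyond $6k$. So either $x_*>6k$, or $x_*$ equals the corresponding position $\xi$ of a surfer who declines all larger offers. Since $\xi$ does not depend on $y$, at least $k/2$ of the destinations satisfy $|y-x_*|\ge k/4$.

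All positions are below $2y\le\ell$, so each later step has mean length at most $V/m$. By Markov's inequality, with probability at least $1/2$ the next $\lfloor km/(8V)\rfloor$ steps have total length below $k/4$. For the destinations above, the surfer then visits at least $km/(8V)$ nodes in $[3k/4,\ell]$, counting $x_*$. By~\eqref{rho}, the sum in~\eqref{dV} is at least
$\frac k2\cdot\frac1{5k}\cdot\frac12\cdot\frac{3k}4\cdot\frac k{8V}\ge c\ell^2/V$.
\end{proof}

\begin{lemma}\label{exit}
Let $1\le\lambda\le D\le N$. From any start, the steps taken from distances in $[D,D+\lambda]$ have expected total duration at most $C/(1+\ln(D/\lambda))$.
\end{lemma}

\begin{proof}
Truncate the progress of each such step at $\lambda$. The total truncated progress is at most $2\lambda$. Every step gains at least $1$, and an offer $1\le\delta\le D$ gains $\delta$. So truncated progress accrues at rate at least
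\[
\frac12\Big[m+\sum_{1\le\delta\le D}\min(\delta,\lambda)g(\delta)\Big]
\ \ge\ \frac14\sum_{i\ge0:\,2^i\lambda\le D}2^{-i}V(2^i\lambda)
\ \ge\ c\lambda\Big(1+\ln\frac D\lambda\Big).\qedhere
\]
\end{proof}

Summing over dyadic ranges, the expected duration spent at distances in $[\ell',\ell]$ is at most $C(1+\ln(\ell/\ell'))$. In particular, at all times,
\begin{equation}\label{crude}
h(\ell)\le C(1+\ln\ell),\qquad m\le 1/u+CL^2 .
\end{equation}

\subsection{Where the new links point}

We track an upper and a lower measure of the routing time. Let $b(s)$ be the maximum of $h(\ell)$ over $\ell\le\min(e^s,N)$. For $0\le s\le L-3$, choose the starting distance uniformly from a block $J\subset[1,N/4]$ of $\lceil e^s\rceil$ consecutive integers. Let $a(s)$ be the minimum over $J$ of the expected duration of the steps taken from distances at most $e^s$. Put $A=\av a$ and $B=\av b$.

In Lemmas~\ref{split}--\ref{cover} we assume that either $u\ge1$ or $f_0$ consists of self-loops.

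\begin{lemma}\label{split}
(i) On $[1,N]$ we can write $g=\gs+\gr$, with both parts nonnegative. The rough part satisfies $\gr([\ell,2\ell])\le C\Lambda$ for all $\ell\ge1$. The smooth part is obtained by placing at each $y\in[1,N]$ a mass between $(\av{h(y)}-C\Lambda)/y$ and $\av{h(y)}/y$, and spreading it within distance $\varepsilon y$ of $y$.

(ii) Every interval $I\subset[1,N/4]$ satisfies $g(I)\ge A(s)\,(|I|-4e^s)/\max I$.
\end{lemma}

\begin{proof}
(i) In~\eqref{rho}, call a visit {\em late} if $|y-x_i|\le\varepsilon y$, and {\em early} otherwise. Let $\gs$ be the past average of the late contributions. The rough part consists of the early contributions and $f_0/u$. By Lemma~\ref{exit}, the early visits of a journey have expected duration at most $C\ln(1/\varepsilon)\le C\Lambda$. This gives the description of $\gs$.

A visit with $|x_i|\in[\ell,2\ell]$ requires $y>\ell/2$. The destinations $y\le8\ell$ thus contribute at most $C\Lambda$ through early visits. For $y>8\ell$, such visits occur at distances in $[y-2\ell,y]$ from the destination. By Lemma~\ref{exit} they contribute at most $\sum_{8\ell<y\le N}C/(y\ln(y/\ell))\le C\Lambda$. Finally, $f_0/u$ contributes at most $1$.

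(ii) Group the destinations in $I$ that are at least $e^s$ from its ends into blocks of $\lceil e^s\rceil$, discarding the remainder. At least $|I|-4e^s$ destinations are kept. Every visit within $e^s$ of such a destination lies in $I$. Now apply the definition of $a$ in~\eqref{rho} and average over the past.
\end{proof}

Part (i) implies that for $\ell\ge1/\varepsilon$ and every interval $I\subset[\ell/2,3\ell]\cap[1,N]$,
\begin{equation}\label{smooth}
\gs(I)\le C\,B(\ln\ell+2)\,\big(|I|/\ell+\varepsilon\big).
\end{equation}

The rough part may have atoms, so particular starting distances may lead to very long leaps. The next lemma shows that most do not. The idea of following a whole interval of starting points comes from the lower bounds of~\cite{ads,dw}.

\begin{lemma}\label{noskip}
Let $0\le\sigma\le s-R$ and $s\le L-3$. Start uniformly in a block $J$ as in the definition of $a(s)$. With probability $1-o(1)$, some step goes from a distance in $(e^\sigma,e^{\sigma+R}]$ to a distance at most $e^\sigma$.
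\end{lemma}

\begin{proof}
The start exceeds $e^\sigma$ with probability at least $1-e^{-R}$. It remains to bound the probability of a {\em leap}, meaning a step from above $e^{\sigma+R}$ to at most $e^\sigma$.

Put $\lambda=\lceil e^{\sigma+R/2}\rceil$ and $D=e^{\sigma+R}/2$. Cut $J$ into groups of between $\lambda$ and $2\lambda$ consecutive points, and run one group with common offers. Let $\ell_i$ be the distance of a reference member after $i$ steps. All members stay within $2\lambda$ of $\ell_i$. Hence a leap by any member can occur only at the step where the reference first falls below $D$.

The map $\Phi_\delta$ has turning points $(\delta+1)/2$ and $\delta$. Before that step, the window $[\ell_i-2\lambda,\ell_i+2\lambda]$ cannot contain $\delta$. So $\Phi_\delta$ is at most two-to-one on the window, and it is injective unless $|\delta-2\ell_i|\le5\lambda$. Let $F$ count the steps with $\ell_i\ge D$ and $|\delta-2\ell_i|\le5\lambda$.

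By~\eqref{crude} and~\eqref{smooth}, the smooth offers contribute at most $CL^2\varepsilon$ to $\E F$. For a fixed offer $\delta$, Lemma~\ref{exit} bounds the expected duration spent within $5\lambda/2$ of $\delta/2$. So the rough offers contribute at most
\[
\sum_{D\le\delta\le N}\frac{C\gr(\delta)}{\ln(\delta/\lambda)}\le C\Lambda^2 .
\]
Thus $F\le\Lambda^3$ with probability $1-O(1/\Lambda)$. At the critical step, only distances within $e^\sigma$ of the offer can leap. So when $F\le\Lambda^3$, at most $2^F(2e^\sigma+1)=o(\lambda)$ members of the group leap.
\end{proof}

\subsection{From links to routing times}

Let
\[
\mu(\ell)=m\,\E\min\Big(R,\ \ln\frac{\ell}{\Phi_\delta(\ell)}\Big)
\]
be the rate at which the logarithm of the distance falls, with each fall truncated at $R$. It is governed by the constant
\[
\chi=\int_0^2-\ln|1-x|\,\frac{dx}x=\frac{\pi^2}6+\frac{\pi^2}{12}=\frac{\pi^2}4 .
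\]

\begin{lemma}\label{drift}
If $s=\ln\ell$ lies in $[2R,L-3]$, then
\[
(\chi-o(1))\,A(s-R)\ \le\ \mu(\ell)\ \le\ (\chi+o(1))\,B(s+1)+C\Lambda R+Cm/\ell .
\]
For $u\ge1$ the last term is $o(1)$.
\end{lemma}

\begin{proof}
Let $\phi(x)=\min(R,-\ln|1-x|)$ on $(0,2)$, and $\phi=0$ elsewhere. Then
\begin{equation}\label{musum}
\mu(\ell)=\sum_\delta g(\delta)\phi(\delta/\ell)+O(m/\ell).
\end{equation}
The error comes from lattice steps and is nonnegative. By~\eqref{crude} it is $o(1)$ when $u\ge1$.

Since $\phi\le R$, and $\phi(x)\le2x$ for $x\le1/2$, the rough part contributes at most $C\Lambda R$. The smooth part contributes at most $B(s+1)\sum_y\phi_\varepsilon(y/\ell)/y$, where $\phi_\varepsilon(x)=\max_{|w-1|\le\varepsilon}\phi(wx)$. As $\phi$ is unimodal, $\int\phi_\varepsilon(x)\,dx/x\le\chi+O(\varepsilon R)$. The function $\phi_\varepsilon(x)/x$ has total variation $O(R)$, so the sum differs from the integral by $O(R/\ell)$.

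For the lower bound, cut $[1,2\ell]$ into intervals of length $\ell e^{-R/2}$, discarding the remainder. Lemma~\ref{split}(ii) gives $g(I)\ge(1-o(1))A(s-R)|I|/\max I$ for each of them. The resulting lower Riemann sum tends to $\chi$.
\end{proof}

Let $\mu^-(\sigma)$ and $\mu^+(\sigma)$ be the minimum and maximum of $\mu(\ell)$ over $e^\sigma\le\ell\le e^{\sigma+R}$.

\begin{lemma}\label{cover}
For $0\le s_0\le s-R$ and $s\le L-3$,
\[
b(s)\le C(s_0+R)+\int_{s_0}^{s-R}\frac{d\sigma}{\mu^-(\sigma)},\qquad
a(s)\ge(1-o(1))\int_{s_0}^{s-R}\frac{d\sigma}{\mu^+(\sigma)} .
\]
\end{lemma}

\begin{proof}
Say that a step from $\ell$, with truncated fall $X$, {\em covers} the interval $[\ln\ell-X,\ln\ell)$. Different steps cover disjoint intervals. Given $\ell$, the expectation of $X/\mu(\ell)$ is $1/m$, the duration of the step. So the expected duration spent in a range of distances equals the expected sum of $X/\mu(\ell)$ over the steps from that range.

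Steps with $\ln\ell\in[s_0+R,s-R]$ cover subsets of $[s_0,s-R]$. The other steps of a journey starting within $e^s$ have expected duration at most $C(s_0+R)$, by Lemma~\ref{exit}. This proves the first bound. For the second, Lemma~\ref{noskip} says that each $\sigma\in[s_0,s-R]$ is covered with probability $1-o(1)$, by a step from a distance at most $e^s$.
\end{proof}

\subsection{Locating the exponent}

The two bounds in Lemma~\ref{drift} have the same constant $\chi$. Because of this, a lower bound of order $s^\gamma$ on $a$ returns to us multiplied by $(1-\gamma)/\gamma$, which is a gain whenever $\gamma<1/2$. Put $u_0=\exp(\Lambda^3)$.

\begin{lemma}\label{expo}
Let $u\ge u_0$ and $s\ge e^{\sqrt\Lambda}$. Then $b(s),B(s)\le s^{0.51}$. If also $s\le L-3$, then $a(s),A(s)\ge s^{0.49}$.
\end{lemma}

\begin{proof}
Put $\gamma=0.495$ and $s_1=\Lambda^6$. For $u\ge1$, \eqref{crude} and Lemma~\ref{drift} give $\mu^+\le Cs_1$ on $[s_1/4,s_1/2]$. By Lemma~\ref{cover}, $a(s)\ge c_0$ for all $s\ge s_1$, with an absolute constant $c_0>0$.

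Let $K$ be a large constant and $\kappa=c_0(Ks_1)^{-\gamma}$. Let $\mathcal P(S,w)$ be the statement
\[
a(s)\ge\kappa\min(s,S)^\gamma\quad\text{for all }s_1\le s\le L-3\text{ and }u\ge w .
\]
We have just proved $\mathcal P(Ks_1,1)$. We claim that for $S\ge Ks_1$ and $w\ge1$, $\mathcal P(S,w)$ implies $\mathcal P(S',L^4w)$, where $S'=1.01S$. Below, $\mu^\pm(\sigma)$ is used only for $\sigma\le L-3-R$.

For $u\ge L^2w$, the bound on $a$ also holds for $A$, up to a factor $1-L^{-2}$. Since $R=o(s_1)$, Lemma~\ref{drift} gives $\mu^-(\sigma)\ge(\chi-o(1))\kappa(\sigma/1.01)^\gamma$ for $2s_1\le\sigma\le S'+2R$. By Lemma~\ref{cover},
\begin{equation}\label{bstep}
b(s)\le(1+CK^{-\gamma})\,\frac{1.01^\gamma s^{1-\gamma}}{(1-\gamma)\chi\kappa}\qquad(2s_1\le s\le S'+2R).
\end{equation}
Here the additive term $Cs_1$ has been absorbed, because $s^{1-\gamma}/\kappa\ge cK^\gamma s_1$. For $s<2s_1+R$ we used~\eqref{crude}, and for $s>L-3$ we used $b(s)\le b(L-3)+C$.

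For $u\ge L^4w$, the times before $L^2w$ contribute at most $C/L$ to $B$, by~\eqref{crude}. So~\eqref{bstep} holds for $B$ as well. Apply Lemmas~\ref{drift} and~\ref{cover} again, noting that $\Lambda R=o(s_1)$, and integrate from $2s_1$ to $\min(s,S')-R$. For $s\ge S$ this gives
\[
a(s)\ge(1-CK^{-\gamma})\,\frac{1-\gamma}{1.01^\gamma\,\gamma}\,\kappa\min(s,S')^\gamma .
\]
The fraction exceeds $1.01$, so the claim holds once $K$ is large enough. For $s<S$ there is nothing new to prove.

After $O(\Lambda)$ applications we have $S\ge L$ and $w=\exp(O(\Lambda^2))$. Hence for $u\ge u_0$ and $s\ge2s_1$ we have $a,A\ge c\kappa s^\gamma$ and $b,B\le Cs^{1-\gamma}/\kappa$. Finally, $\kappa=s^{-o(1)}$ when $s\ge e^{\sqrt\Lambda}$.
\end{proof}

\subsection{Nearby scales have the same routing time}

Put $s_*=e^{2\sqrt\Lambda}$. For $s\ge s_*$, both $\Lambda$ and $R$ are $s^{o(1)}$.

\begin{lemma}\label{slow}
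Let $u\ge u_0$ and $s_*\le s\le L$. If $\ell,\ell'\le N$ both have logarithms within $5R$ of $s$, then $|h(\ell)-h(\ell')|\le s^{0.46}$.
\end{lemma}

\begin{proof}
We use a Doeblin coupling to bring the two surfers close together. Let $k=\lceil s^{0.08}\rceil$, and define levels $D_j=e^{s-(5+j)R}$ for $1\le j\le k+1$. All of them exceed $e^{s/2}$.

{\em The descent is quick and has no deep steps.} At a distance $x>D_{k+1}$, offers in $[x/10,x/5]$ arrive at rate at least $cA(s/3)\ge cs^{0.49}$, by Lemmas~\ref{split}(ii) and~\ref{expo}. At most $CkR$ such offers are needed to reach $D_{k+1}$. So the expected duration above $D_{k+1}$ is at most $s^{-0.4}$.

Call a step {\em deep} if it divides the distance by at least $e^R/2$. Deep steps occur at rate at most $C\Lambda$, by Lemma~\ref{split}(i) and~\eqref{smooth}; for offers above $N$ we use $g(\delta)=g(n-\delta)$. Hence a deep step from above $D_{k+1}$ has probability at most $s^{-0.39}$.

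{\em Entrance distributions overlap.} Let $D=D_{j+1}$ with $1\le j\le k$. Cut $[0,D/2]$ into cells of length $w=10\exp(s^{0.9})$, discarding the remainder. We claim that from any start in $(2D,D_j]$, the first distance at most $D$ lies in any given cell with probability at least $cs^{-0.069}w/D$.

Consider $\psi(x)=\min(1,D^2/x^2)$. At a distance $x\in(D,D_j]$ it increases at rate at most $Cs^{0.51}D/x+C\Lambda$. To see this, we bound three contributions.
\begin{itemize}
\item Lattice steps contribute $O(m/x)=o(1)$.
\item An offer $\delta\le x/2$ raises $\psi$ by at most $CD^2\delta/x^3$, and Lemma~\ref{split}(i) gives $\sum_{\delta\le x}\delta g(\delta)\le Cs^{0.51}x$.
\item Among offers in $(x/2,2x)$, the rough ones contribute at most $C\Lambda$. Applying~\eqref{smooth} to dyadic neighborhoods of $x$, the smooth ones contribute at most $Cs^{0.51}(D/x+\varepsilon)$.
\end{itemize}
By the time of entrance $\psi$ has risen by at least $3/4$, and the expected duration is at most $s^{-0.4}$. Writing $\ell_i$ for the distances before entrance, we conclude that
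\[
\frac1m\,\E\sum_i\frac D{\ell_i}\ge cs^{-0.51}.
\]
From $\ell_i$, offers that lead into the given cell arrive at rate at least $A(s^{0.9})w/(2\ell_i)\ge s^{0.441}w/(2\ell_i)$, by Lemma~\ref{split}(ii). Summing over the steps proves the claim.

{\em The coupling.} Run both surfers until their distances are at most $D_1$. At stage $j$, both lie in $(2D_{j+1},D_j]$ unless a deep step has occurred, in which case we stop. By the claim, we can couple their entrances into $[0,D_{j+1}]$ so that they land in the same cell with probability at least $cs^{-0.069}$. We stop at the first such success, or after stage $k$. The probability of failure is at most $2s^{-0.39}+\exp(-cs^{0.011})\le3s^{-0.39}$.

After a success, give the surfers the same offers. When one arrives the other is within $w$ of the destination, so their expected remaining durations differ by at most $b(\ln w)\le2s^{0.459}$. After a failure they differ by at most $b(s)\le s^{0.51}$. Altogether,
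\[
|h(\ell)-h(\ell')|\le s^{-0.4}+2s^{0.459}+3s^{0.12}\le s^{0.46}.\qedhere
\]
\end{proof}

Define $H(s)=h(\lfloor e^s\rfloor)$ and $G=\av H$, adding the subscript $u$ when the time matters. Take a block $J\subset[e^{s-3},3e^{s-3}]$ in the definition of $a(s-3)$. For $u\ge u_0$ and $s_*\le s\le L$, Lemmas~\ref{exit}, \ref{expo} and~\ref{slow} then give
\begin{equation}\label{sandwich}
(1-o(1))\,a(s-3)\le H(s)\le b(s-3)+C .
\end{equation}

Now let $u\ge L^2u_0$. By~\eqref{crude}, times before $u_0$ contribute at most $C/L$ to $\av{h(y)}$. So $G(s)\ge s^{0.49}/2$, and $\av{h(y)}=(1+o(1))G(s)$ whenever $|\ln y-s|\le5R$. Lemma~\ref{split}(i) therefore gives
\begin{equation}\label{bins}
g([\ell,q\ell))=(1+o(1))\,G(\ln\ell)\ln q\qquad(\ln\ell\ge s_*,\ q\ell\le N).
\end{equation}
Inserting the same description of $g$ into~\eqref{musum} gives $\mu^\pm(\sigma)=(\chi+o(1))G(\sigma)$ for $s_*\le\sigma\le L-3-R$. Here the rough part contributes $O(\Lambda R)$, and destinations $y<\ell e^{-R}$ contribute $O(Le^{-R})$; both are negligible. Lemma~\ref{cover} with $s_0=s_*$, together with~\eqref{sandwich}, now yields a closed system:
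\begin{equation}\label{closed}
H_u(s)=(1+o(1))\int_{s_*}^s\frac{d\sigma}{\chi G_u(\sigma)},\qquad
G_u(s)=\frac1u\int_0^uH_v(s)\,dv .
\end{equation}
It holds for $u\ge L^2u_0$ and $s_*^3\le s\le L$, where the additive error $C(s_*+R)$ is $o(s^{0.49})$.

\subsection{The limiting profile}

Call a sequence of choices $(n,f_0,u,s)$ {\em admissible} if $n\to\infty$, $s\le L$, $\ln u/\Lambda^3\to\infty$ and $\ln s/\sqrt\Lambda\to\infty$.

\begin{lemma}\label{limit}
Along every admissible sequence, both $G_u(s)$ and $H_u(s)$ equal $(1+o(1))\sqrt{2s/\chi}$.
\end{lemma}

\begin{proof}
We first show that $U(u,s)=G_u(s)/\sqrt{2s/\chi}$ stays between two positive constants. Let $u\ge L^4u_0$ and $s\ge2s_*^3$. By~\eqref{closed}, $H$ is increasing in $s$ up to a factor $1+o(1)$. Hence $G_u(\sigma)\le2G_u(s)$ for $\sigma\in[s/2,s]$. Also, $vG_v(\sigma)$ is increasing in $v$. So $G_v(\sigma)\le4G_u(s)$ on the rectangle
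\[
\mathcal R=[u/2,u]\times[s/2,s].
\]
Restricting the two integrals in~\eqref{closed} to $\mathcal R$ gives $G_u(s)\ge cs/G_u(s)$, that is, $G_u(s)\ge c\sqrt s$. Substituting this into~\eqref{closed} gives $H_u(s)\le C\sqrt s$ for $s\ge s_*^6$. It follows that $G_u(s)\le C\sqrt s$ when also $u\ge L^6u_0$.

Along an admissible sequence, \eqref{closed} now reads
\begin{equation}\label{kernel}
U(u,s)=\iint\frac{1}{U(v,\sigma)}\,d\pi_{u,s}+o(1),\qquad
d\pi_{u,s}=\frac{dv\,d\sigma}{2u\sqrt{s\sigma}} .
\end{equation}
The integral is over $[L^6u_0,u]\times[s_*^6,s]$. On this domain the integrand is bounded and $\pi_{u,s}$ has mass $1-o(1)$.

Let $U^+$ be the supremum of $\limsup U$ over admissible sequences, and $U^-$ the infimum of $\liminf U$. For fixed $\zeta>0$, any choice of points $(v,\sigma)\in[\zeta u,u]\times[\zeta s,s]$ is again admissible. So $U^--o(1)\le U\le U^++o(1)$ uniformly on that region. The rest of the domain has mass $O(\sqrt\zeta)$. Letting $\zeta\to0$ in~\eqref{kernel} gives $U^+\le1/U^-$ and $U^-\ge1/U^+$. Thus $U^+U^-=1$.

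It follows that the negative part of $\Delta=U^+-1/U$ has integral $o(1)$. By~\eqref{kernel},
\[
U^+-U(u,s)=\iint\Delta\,d\pi_{u,s}+o(1).
\]
Fix a small $\nu>0$, and choose an admissible sequence on which $U(u,s)\ge U^+-\nu$. For $(u',s')\in\mathcal R$ we have $\pi_{u',s'}\le3\pi_{u,s}$. The last identity, applied at $(u',s')$, therefore gives $U\ge U^+-4\nu$ throughout $\mathcal R$ for large $n$. Since $\pi_{u,s}(\mathcal R)>1/7$, the same identity at $(u,s)$ gives
\[
U^+-\frac1{U^+-4\nu}\le7\nu .
\]
Letting $\nu\to0$ we find $U^+\le1$, and hence $U^+=U^-=1$. The statement for $H$ follows from~\eqref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{speed}, $4m\ge\sum_{1\le2^i\le N}2^{-i}V(2^i)\ge cL$. So $d\ln u/dt=m^2\ge cL^2$. Also $u^2\ge2t$, so $u\ge(2L)^{-1/2}$ at $t=1/(4L)$. If $\tau\ge n/\ln n$, then $t\ge1/(2L)$ and hence $\ln u\ge cL$. Every sequence of parameters allowed in the theorem is therefore admissible.

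Lemma~\ref{limit} and~\eqref{avg} give
\[
m=(1+o(1))\,2\int_0^L\sqrt{2s/\chi}\,ds=(1+o(1))\,\frac43\sqrt{\frac2\chi}\,L^{3/2},
\]
since destinations with $\ln y\le L^{0.1}$ contribute only $O(L^{0.2})$, by~\eqref{crude}. Now $T=mh$ gives~\eqref{resT}. Equation~\eqref{bins} and $f=g/m$ give~\eqref{resf}, after counting both directions. Next, $Z=2m\sum_{y=1}^Nh(y)/y=(1+o(1))m^2$ gives~\eqref{resZ}. Distances with $\ln\ell\le L^{0.1}$ have $T(\ell)=O(L^{1.6})$, so the claims about the mean and maximum follow from~\eqref{resT}.
\end{proof}

\section{The Rewiring Time}

\begin{proof}[Proof of Theorem~\ref{time}]
(a) By~\eqref{crude}, $1\le W=mu\le1+CL^2u$. So $2t\le u^2\le Ct$ for as long as $u\le L^{-2}$, and this covers all $t\le cL^{-4}$. In that range $m$ lies between $c\sqrt{n/\tau}$ and $C\sqrt{n/\tau}$. The upper bound follows from $h\le CL$.

For the lower bound, recall that Lemmas~\ref{split}--\ref{cover} hold at all times when we start from self-loops. Since $m\le C\sqrt n$, Lemma~\ref{drift} gives $\mu^+\le CL$ on $[0.6L,0.9L]$. Lemma~\ref{cover} then gives $a(L-3)\ge c$. A block in the definition of $a(L-3)$ contains a constant fraction of all distances, so the mean routing time is at least $cm$.

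(b) In any configuration, a journey visits at most $4\ell$ nodes at distance less than $2\ell$ from its source. So one round gives a specified node a link shorter than $2\ell$ with probability at most
\[
\frac1{n(n-1)}\sum_{y\ne0}\frac{4\ell}{|y|}\le\frac{C\ell\ln n}{n^2}.
\]
A journey over distance $\ell$ can use only links shorter than $2\ell$. It therefore takes $\ell$ steps unless one of the first $\ell$ nodes on its lattice path has received such a link. After $\tau n$ rounds this has probability at most $C\tau\ell^2\ln n/n$, which is at most $1/2$ for the stated $\ell$.
\end{proof}

\section{Finite-size effects}

The theorems are asymptotic, and our error terms are too weak to apply at the sizes simulated in~\cite{cm}. This section extrapolates the leading-order formulas to those sizes. It is a comparison and proves nothing further.

Equation~\eqref{resf} says that the logarithm of the binned link density is $-s+\frac12\ln s$ plus a constant. Fit a straight line to this by least squares, giving equal weight to logarithmic bins on $0\le s\le L$. For uniform $s$ we have ${\rm Cov}(s,\ln s)=L/4$ and ${\rm Var}\,s=L^2/12$. The apparent exponent is therefore
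\begin{equation}\label{alpha}
\alpha_{\rm fit}=1-\frac3{2\ln(n/2)} .
\end{equation}
It compares with the measured exponents as follows.
\begin{center}
\begin{tabular}{lcccc}
\hline
$n$ & $10^3$ & $10^4$ & $10^5$ & $10^6$\\
\hline
Measured in~\cite{cm} & 0.78 & 0.82 & 0.85 & 0.88\\
Equation~\eqref{alpha} & 0.76 & 0.82 & 0.86 & 0.89\\
\hline
\end{tabular}
\end{center}
The measurements were made with one link per node. The agreement suggests that the master equation also describes that case, and that the drifting exponent comes from the factor $\sqrt{\ln\ell}$.

The fitted rewiring time has a similar explanation. By~\eqref{resZ}, a link is replaced once in about $\frac{9\pi^2}{128}\,n/\ln^3n$ rounds per node. On logarithmic axes this function has slope $1-3/\ln n$, which is $0.74$ at $n=10^5$ and $0.78$ at $n=10^6$. Over that range it is hard to distinguish from $n^{0.77}$.

\section{Discussion and Conclusions}

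We have shown that the master equation of the Clauset--Moore process makes the ring navigable from any symmetric initial distribution, with routing time $\Theta(\log^2n)$. Two effects shape the outcome. The uniform threshold weights journeys by $1/\ell$, which supplies Kleinberg's exponent. Slow journeys then produce more links than fast ones, which supplies the factor $\sqrt{\ln\ell}$.

The second effect has a cost. For Kleinberg's law $f(z)\sim1/(2|z|\ln n)$, the calculation in Lemma~\ref{drift} shows that the logarithm of the distance falls by about $\chi/(2\ln n)$ per step. The routing time is thus $(\frac8{\pi^2}+o(1))\ln^2n$, and the rewired network is slower by a factor of $4/3$. A surfer who is delayed near her destination responds by making a long link, although a shortage of short links caused the delay. For independent links, the advantage over $\alpha=1$ observed in~\cite{cm} cannot persist as $n$ grows.

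Two problems remain open. The first is to bound the routing time at fixed $M$, and especially at $M=1$. There a new endpoint is chosen from an existing path, so it is correlated with the links that a later surfer will meet. The second is to treat dimensions $d\ge2$. The heuristic for the square root does not involve $d$, and we conjecture that the same correction appears. Our proof, however, relies on the fact that on a ring common offers never drive two surfers' distances apart.

\end{document}
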